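\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{Spin-flip collective excitation of bosonic Laughlin states\\ at every filling fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spin-flip mode of two-component Bose atoms in the lowest Landau level at filling $\nu=1/m$, for every even $m$. In the short-range limit of the P\"oschl--Teller interaction, the composite fermion spin waves are exact eigenstates. We prove that their dispersion lies between two positive multiples of $k^2/(1+k^2)$ over the whole band, with constants independent of the number of atoms. The spin stiffness is therefore positive, and no soft spin roton exists at any Laughlin filling. At long wavelength the dispersion is proportional to $k^2-k^4/4+O(k^6)$, with the same quartic coefficient for all $m$. No spectral gap or screening property is assumed. The main tool is a local law for the Laughlin plasma that holds for arbitrary superpositions of quasi-hole states.
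\end{abstract}

\tableofcontents

\section{Introduction}

A Bose gas rotating close to its trap frequency behaves like a system of charged particles in a magnetic field. At low density it forms fractional quantum Hall states, which are well described by composite fermions (CF) \cite{CW,RJ}. If two hyperfine states are available, a polarized Laughlin state has both spin-conserving and spin-flip collective modes.

Indra and Mondal \cite{IM} review Monte Carlo spectra of these modes at $\nu=1/2$, $1/4$ and $1/6$, computed from CF trial states with the P\"oschl--Teller (PT) interaction. In the spin-flip channel they report a spin wave with no roton minimum, which flattens as the range of the interaction shrinks. These are variational energies of finite systems. They give no lower bound on the true spectrum or on its thermodynamic limit.

The spin wave is exactly known at $\nu=1$ \cite{KH}. At fractional filling it has been studied by mean-field theory \cite{NA}, the single-mode approximation \cite{MP} and CF Monte Carlo calculations \cite{DB}. The closest earlier work is that of MacDonald and Palacios \cite{MP}, whose extended hard-core model is the case $m=3$ of the model below. The observation that symmetry alone can fix hard-core spin states appears in \cite{KWJ}. Uniform spectral gaps have recently been proved for the \emph{polarized} Laughlin Hamiltonians at $\nu=1/3$ \cite{OAI,SK,Gao} and $\nu=1/2$ (see \cite{ST} and the work cited there). Those theorems do not include spin, and they do not cover $\nu=1/4$ or $1/6$.

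Here we treat all Laughlin fillings together. Let $\omega(k)$ be the exact spin-flip energy in the short-range limit, in units of the pseudo-potential $V_{m-1}$, with $k$ in inverse magnetic lengths. We prove that, uniformly in the number of atoms,
\begin{align*}
e^{-Cm}\,\frac{k^2}{2+k^2}\ \le\ \omega(k)&\ \le\ 2^m\min\{1,Cmk^2\} &&\text{on the whole band},\\
\omega(k)&=\rho\,\big(1-e^{-k^2/2}\big)\big(1+O(m^2k^4)\big)&&\text{at small }k .
\end{align*}
These are Theorems \ref{th:band} and \ref{th:small}. We know of no earlier size-independent lower bound for this mode at fractional filling. Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. All proofs apply unchanged to fermions with odd $m\ge3$.

\section{Rotating Bose atoms with two hyperfine states}

\subsection{Hamiltonian of the system}

We use Haldane's sphere \cite{Hal} with $Q$ flux quanta. Let $z$ be the stereographic coordinate, $o$ the point $z=0$, and $\sigma$ the normalized area measure. A lowest Landau level orbital is a polynomial $f$ of degree at most $Q$, with
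\[
|f|_*=|f|\,(1+|z|^2)^{-Q/2},\qquad \|f\|^2=\int|f|_*^2\,d\sigma,\qquad \|z^j\|^{-2}=(Q+1)\binom Qj .
\]
We use $|\cdot|_*$ in the same way for several variables, each with its own maximal degree. In particular
\[
\chi(x,x')=\frac{|z-z'|}{\sqrt{(1+|z|^2)(1+|z'|^2)}}
\]
is the chord between two points divided by the diameter.

Take $N=n+1\ge3$ atoms at the Laughlin flux $Q=mn$. One atom has spin $\downarrow$ and coordinate $w$. The others have spin $\uparrow$ and coordinates $z_1,\dots,z_n$, in which the wave function is symmetric. We omit the Zeeman energy, which is constant in this sector. The Hamiltonian is the lowest Landau level projection of
\begin{equation}
H_\mu=\sum_{\rm pairs}\frac{2U\mu}{\cosh^2(\mu r)},\qquad r=\sqrt{2Q}\,\chi,\qquad U>0 .
\end{equation}
To angular momentum $L$ we assign the wave vector $k$ given by
\begin{equation}
\frac{k^2}2=y:=\frac{L(L+1)}Q .
\end{equation}

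\subsection{Haldane pseudo-potentials}

Write $H_\mu=\sum_lV_lh_l$, where $h_l$ is the sum over pairs of the projector onto pair angular momentum $Q-l$. A pair wave function has no component with index below $l$ exactly when it is divisible by $(z-w)^l$.

In the multiplet $l$, the probability density of $s=\chi^2$ is a polynomial $\pi_l(s)$ that vanishes to order exactly $l$ at $s=0$. Hence, at fixed $Q$,
\begin{equation}\label{eq:Vl}
V_l=2U\mu\int_0^1\frac{\pi_l(s)\,ds}{\cosh^2(\mu\sqrt{2Qs})}=v_l\,\mu^{-2l-1}\big(1+O(\mu^{-2})\big),\qquad v_l>0 .
\end{equation}
This is the short-range hierarchy of Trugman and Kivelson \cite{TK}; see also \cite{SY}.

\section{Composite fermion spin waves}

\subsection{The short-range limit}

Let $\K$ be the common kernel of $h_0,\dots,h_{m-2}$. Put $J_n=\prod_{i<j}(z_i-z_j)$ and $P(w)=\prod_i(w-z_i)$. A state in $\K$ vanishes to order $m-1$ when two atoms meet. For two $\uparrow$ atoms, symmetry raises this order to $m$. So $\K$ consists of the functions
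\begin{equation}\label{eq:K}
\Psi=P(w)^{m-1}J_n^m\,f(w;z),
\end{equation}
where $f$ has degree at most $n$ in $w$, is symmetric in the $z_i$, and has degree at most one in each $z_i$. These are the $0{\uparrow}\to0{\downarrow}$ CF excitons used in \cite{IM}.

The prefactor in \eqref{eq:K} is rotation invariant, and $f$ ranges over the product of two spins $n/2$. Thus $\K$ contains each angular momentum $L=0,\dots,n$ exactly once. The compression of $h_{m-1}$ to $\K$ is therefore a number $\omega_L$ on each multiplet. The singlet $f=P(w)$ is the spin-rotated Laughlin state, and $\omega_0=0$. It is the only state in $\K$ that is symmetric in all $N$ coordinates, so the multiplets with $L\ge1$ have total spin $N/2-1$.

\begin{proposition}\label{pr:limit}
Fix $N$ and $m$, and let $\mu\to\infty$. The lowest $N$ multiplets of $H_\mu$ converge to the multiplets in $\K$, and their energies are
\[
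V_{m-1}\big(\omega_L+O(\mu^{-2})\big),\qquad L=0,\dots,n .
\]
All other levels, including every spin-conserving excitation, are higher than a positive multiple of $\mu^2V_{m-1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:Vl}, $H_\mu/V_{m-1}=A_\mu+h_{m-1}+O(\mu^{-2})$. Here $A_\mu$ vanishes on $\K$ and exceeds a positive multiple of $\mu^2$ on $\K^\perp$. The Hilbert space is finite dimensional. Eliminating $\K^\perp$ by a Schur complement therefore changes the bounded eigenvalues and their eigenvectors by $O(\mu^{-2})$.
\end{proof}

The rest of the paper concerns $\omega_L$.

\subsection{An exact formula for the dispersion}

Let $e_j$ be the elementary symmetric polynomials. At flux $a+1+m(n-1)$ define
\[
\Phi_p^{a,n}=(z_1\cdots z_n)^a\,e_{n-p}(z)\,J_n^m,\qquad 0\le p\le n .
\]
This state has $a$ quasi-holes at $o$ and one more in orbital $p$. We need two families, both at flux $Q$:
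\[
Z_p=\|\Phi_p^{m-1,n}\|^2,\qquad Z'_p=\|\Phi_p^{2m-1,n-1}\|^2,\qquad Z'_{-1}=Z'_n=0 .
\]
The lowest power of $z_1$ allowed in $\Phi_p^{m-1,n}$ is $z_1^{m-1}$. Its coefficient is $\pm\Phi_{p-1}^{2m-1,n-1}$, or zero if $p=0$. The mean occupation of the orbital $z^{m-1}$ is therefore
\begin{equation}\label{eq:theta}
\theta_p=\frac{n\,Z'_{p-1}}{(Q+1)\binom Q{m-1}Z_p}.
\end{equation}
That coefficient vanishes to order $2m-1$ in every other variable. So the orbital is never doubly occupied, and $\theta_p\le1$.

\begin{lemma}\label{le:formula}
With $\lambda=L(L+1)$,
\begin{equation}\label{eq:formula}
\omega_L=\kappa\,\frac{\sum_{p=1}^Lt_{L,p}Z_p\theta_p}{\sum_{p=0}^Lt_{L,p}Z_p},\qquad
t_{L,p}=\prod_{j=0}^{p-1}\frac{\lambda-j(j+1)}{(n-j)^2},
\end{equation}
where
\[
\kappa=\prod_{j=0}^{m-1}\frac{2Q-2m+3+j}{Q-m+2+j}\in[1,2^m].
\]
\end{lemma}

\begin{proof}
Let $f_{LM}$ be the Clebsch--Gordan basis and $\Psi_{LM}$ the corresponding states. We sum both the norm and the energy over $M$. The function $\sum_M|\Psi_{LM}|_*^2$ is rotation invariant, so the integration over $w$ may be replaced by evaluation at $w=0$.

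The polynomials $\binom np^{-1/2}e_{n-p}$ form an orthonormal weight basis of spin $n/2$. For $0\le p\le L$, the standard formula for a coefficient with one extreme projection \cite{VMK} gives
\[
\big|\langle\tfrac n2,-\tfrac n2;\tfrac n2,\tfrac n2-p\,|\,L,-p\rangle\big|^2
=\frac{(2L+1)\,n!\,(L+p)!\,(n-p)!}{(n+L+1)!\,(n-L)!\,p!\,(L-p)!}.
\]
Dividing by $\binom np$, we find that $\sum_M|f_{LM}(0;z)|^2$ is proportional to $\sum_pt_{L,p}|e_{n-p}|^2$. Up to this common factor, the summed norm is $\sum_pt_{L,p}Z_p$.

Put $l=m-1$. Only the $n$ pairs $(w,z_i)$ contribute to $h_l$. Write $\Psi=(w-z_1)^l\varphi$. The restriction of $\varphi$ to $z_1=w$ transforms as spin $Q-l$ in $w$, and it depends only on the index-$l$ component of the pair. By Schur's lemma, the squared norm of that component is $K\|\varphi|_{z_1=w}\|^2$ for a constant $K$. Testing on $(w-z_1)^l$ gives
\[
K=\frac{2Q-2l+1}{(Q+1)^2}\sum_{j=0}^l\frac{\binom lj^2}{\binom Qj\binom Q{l-j}} .
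\]
After summing over $M$ we may again put $w=0$. The summed energy is then $nK\sum_pt_{L,p}Z'_{p-1}$. This proves \eqref{eq:formula} with $\kappa=K(Q+1)\binom Ql$.

Let $x=Q-l+1$ and let $(x)_j$ be the rising factorial. Vandermonde's identity $\sum_j\binom lj(x)_j(x)_{l-j}=(2x)_l$ gives $\kappa=(2x-1)_m/(x)_m$. Each of the $m$ factors lies in $[1,2]$.
\end{proof}

\section{Properties of the quasi-hole states}

By \eqref{eq:formula}, a lower bound on $\omega_L$ follows from a lower bound on the occupations $\theta_p$. This section proves such a bound. We take $a=m-1$ or $a=2m-1$ with any particle number $n\ge1$, and write
\[
\Phi_p=\Phi_p^{a,n},\qquad \zeta_p=\|\Phi_p\|^2,\qquad b=a+1,\qquad X=\sum_iz_i^{-1}.
\]

\subsection{Consequences of rotational symmetry}

The operator $L_-=\sum_i\partial_{z_i}$ lowers the total angular momentum projection. It annihilates $J_n$, and so
\begin{equation}\label{eq:lower}
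L_-\Phi_p=aX\Phi_p+(p+1)\Phi_{p+1}.
\end{equation}

\begin{lemma}\label{le:sym}
We have
\[
\|L_-\Phi_p\|^2\le bn(p+1)\zeta_p,\qquad \zeta_1=\frac nb\,\zeta_0,\qquad \zeta_p\le\Big(\frac{en}p\Big)^p\zeta_0\quad(p\ge1).
\]
\end{lemma}

\begin{proof}
Consider the space of $J_n^m$ times symmetric polynomials of degree at most $b$ in each variable. It is rotation invariant, with largest weight $M_0=bn/2$. The state $\Phi_p$ belongs to it and has weight $M=M_0-p$. Hence
\[
\|L_-\Phi_p\|^2\le(M_0+M)(M_0-M+1)\zeta_p,
\]
with equality for $p=0$. Since $L_-\Phi_0=b\Phi_1$, the first two claims follow.

For the third, expand $\prod_i(\eta-z_i)$ in powers of $\eta$. The $\Phi_p$ are orthogonal, so
\[
\sum_p\frac{\zeta_p|\eta|^{2p}}{(1+|\eta|^2)^n}
=\int\prod_i\chi(o,x_i)^{2a}\chi(\eta,x_i)^2\prod_{i<j}\chi(x_i,x_j)^{2m}\,d\sigma^{\otimes n}\le\zeta_0 .
\]
The inequality is H\"older's, with exponents $b/a$ and $b$, combined with rotation invariance. Now take $|\eta|^2=p/n$.
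\end{proof}

\subsection{A local law for the plasma}

We must exclude the possibility that the liquid leaves a large empty region around $o$. The incompressibility estimates of \cite{LRY} bound the density only from above. Local laws for Coulomb gases with regular potentials are proved in \cite{Leb,BBNY,AS}, but our weight contains a polynomial that need not factorize over the particles. We therefore give a full proof. The descent through scales follows those papers, and the use of a conditional obstacle problem follows \cite{BBNY}. The polynomial is handled by an argument of Mahler's type \cite{Mah}.

Rescale the sphere to area $n$, so that its radius is $R=\sqrt{n/4\pi}$. Let $B(x,r)$ be the closed geodesic cap of radius $r$, and put $B_r=B(o,r)$. Caps of radius at most $R$ are uniformly comparable to flat discs. On them the Poincar\'e inequality and the interior estimate
\begin{equation}\label{eq:grad}
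|\nabla v(x)|\le C\big(s^{-1}\|\nabla v\|_{L^2(B(x,s))}+s\|\Delta v\|_{L^\infty(B(x,s))}\big)
\end{equation}
hold with absolute constants.

The kernel $G=-\log\chi\ge0$ satisfies $-\Delta G(\cdot,x)=2\pi(\delta_x-1/n)$. For a signed measure $\alpha$ of finite energy and zero mass, put
\[
\D(\alpha)=\iint G\,d\alpha\,d\alpha=\frac1{2\pi}\int|\nabla G\alpha|^2 .
\]
Let $T$ denote averaging over caps of radius one. The function $G-TG$ is radial. It decreases inside the unit cap and is harmonic, hence constant, outside. Therefore
\begin{equation}\label{eq:newton}
TG=G-g+\gamma,\qquad g\ge0,\qquad 0\le\gamma=\frac1n\int g\le\frac Cn,
\end{equation}
where $g$ vanishes at distances of at least one. Also $|\nabla TG|\le C$, and the twice-averaged kernel is at most $\log R+C$ on the diagonal.

For a configuration $x_1,\dots,x_n$ define
\[
\tau=\sum_i\delta_{x_i},\qquad u=GT\tau,\qquad \E(r)=\int_{B_r}|\nabla u|^2 .
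\]
Test the equation $-\Delta u=2\pi(T\tau-1)$ against cut-off functions, whose gradients have $L^2$ norm at most $C$. This gives
\begin{align}
\tau(B(x,s))&\le Cs^2+C\|\nabla u\|_{L^2(B(x,3s))} &&(1\le s\le R/3),\label{eq:count}\\
\tau(B_s)=0&\ \Longrightarrow\ \E(s)\ge cs^4 &&(2\le s\le R).\label{eq:hole}
\end{align}

\begin{proposition}\label{pr:local}
For every sufficiently large absolute constant $r_1$ the following holds. Suppose $R\ge r_1$, and let $r_0=8^{-j}R$ be the member of this sequence that lies in $[r_1,8r_1)$. Let $F\ne0$ be any polynomial of degree at most $d\le2m$ in each variable. Under the probability measure proportional to $|F|_*^2\prod_{i<j}\chi(x_i,x_j)^{2m}$,
\[
\mathbb P\big(\E(r_0)>r_0^3\big)\le\tfrac14 .
\]
\end{proposition}

\begin{proof}
The weight is $|F|_*^2\exp(-m\sum_{i\ne j}G(x_i,x_j))$. We bound the probability at the largest scale and then descend by factors of $8$.

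\medskip\noindent\emph{Step 1: the polynomial factor.}
Let $2\le r\le R/8$, and let $\vartheta\le C$ be a probability density supported in $B_{5r}$. For $x^*\in B_{5r}$ and any point $x'$,
\[
\int\log\chi(x,x')\,\vartheta(x)\,dx\ge\log\chi(x^*,x')-C\log r .
\]
If $x'\notin B_{10r}$, this holds because $\chi(x,x')$ and $\chi(x^*,x')$ are comparable. If $x'\in B_{10r}$, the left side is at least $-\log R-C$, while $\chi(x^*,x')\le Cr/R$.

In each variable, $|F|_*$ is a constant times a product of $d$ factors $\chi(\cdot,x')$. Let $I$ be a set of $n_I$ variables, and fix the others. Replacing the variables in $I$ one at a time by those of a maximizer gives
\begin{equation}\label{eq:mahler}
\int\log|F|_*^2\,\vartheta^{\otimes I}\ge\log\max_{B_{5r}^I}|F|_*^2-Cm\,n_I\log r .
\end{equation}
Since $\chi\le1$ and $\int\log\chi\,d\sigma=-1/2$, the same argument on the whole sphere gives $\int\log|F|_*^2\,d\sigma^{\otimes n}\ge\log\max|F|_*^2-Cmn$.

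\medskip\noindent\emph{Step 2: the largest scale.}
By \eqref{eq:newton},
\[
\sum_{i\ne j}G(x_i,x_j)\ge\frac{\E(R)}{2\pi}+\frac{n^2}2-Cn\log n .
\]
By Jensen's inequality and Step 1, the integral of the weight against $\sigma^{\otimes n}$ is at least $\max|F|_*^2\,e^{-mn^2/2-Cmn}$. Hence, for large $R$,
\begin{equation}\label{eq:top}
\mathbb P(\E(R)>R^3)\le e^{-mR^3/2\pi+Cmn\log n}\le e^{-R^3/10}.
\end{equation}

\medskip\noindent\emph{Step 3: an obstacle problem.}
Let $r_1\le r\le R/8$, and consider the event
\[
A=\{\E(8r)\le(8r)^3,\ \E(r)>r^3\}.
\]
Take a configuration in $A$, and let $I$ be the set of particles in $B_{4r}$. By \eqref{eq:hole}, $n_I\ge1$. By \eqref{eq:count}, the cap $B_{5r}$ contains at most $Cr^2$ particles, and each particle of $I$ has at most $Cr^{3/2}$ others within distance two.

Put $Y=\sum_{j\notin I}G(\cdot,x_j)$ and
\[
\F(\beta)=\iint G\,d\beta\,d\beta+2\int Y\,d\beta .
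\]
Let $\tau_*$ minimize $\F$ among positive measures of mass $n_I$ on $B_{4r+1}$. It depends only on the particles outside $I$. By Frostman's theorem \cite[Thm.~I.1.3]{SaT}, there is a constant $c_*$ such that $\psi_*=G\tau_*+Y$ is at least $c_*$ quasi-everywhere on $B_{4r+1}$ and at most $c_*$ on the support of $\tau_*$.

Set $\tau_0=\sum_{i\in I}T\delta_{x_i}$ and $\alpha=\tau_0-\tau_*$. Then $\int\psi_*\,d\alpha\ge0$, and hence
\begin{equation}\label{eq:vi}
\F(\tau_0)-\F(\tau_*)\ge\D(\alpha),\qquad \D(\alpha)\le\int(G\tau_0+Y)\,d\alpha .
\end{equation}
Up to a constant, $G\tau_0+Y=u+\sum_{j\notin I}g(\cdot,x_j)$. The $g$ terms contribute at most their integral against $\tau_0$, which is at most $Cr^2\cdot r^{3/2}$. For the $u$ term, subtract the mean of $u$ on $B_{8r}$ and multiply by a cut-off that equals one on $B_{5r}$ and vanishes outside $B_{8r}$. The Poincar\'e inequality then gives $\int u\,d\alpha\le C\E(8r)^{1/2}\D(\alpha)^{1/2}$. It follows that $\D(\alpha)\le Cr^{7/2}$.

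Let $v=\psi_*-c_*$. On $B_{3r}$ it equals $u-G\alpha$ up to a constant, so
\[
\|\nabla v\|_{L^2(B_{3r})}\le Cr^{7/4}.
\]
In the interior of $B_{4r}$ we have $\Delta v=2\pi(1-\tau_*)$. There $v\ge0$ almost everywhere, hence everywhere by the super-mean-value property, and $v=0$ on the support of $\tau_*$. The continuity principle for potentials \cite[Sec.~II.3]{SaT} shows that $v$ is continuous. It satisfies $\Delta v=2\pi$ where it is positive. Being also non-negative, it is subharmonic, so $0\le\Delta v\le2\pi$. Now \eqref{eq:grad} with $s=r^{7/8}$ gives
\begin{equation}\label{eq:osc}
|\nabla v|\le Cr^{7/8}\quad\text{on }B_{2r}.
\end{equation}

Suppose that $v(x_0)>0$ for some $x_0\in B_r$. The function
\[
q(x)=-n\log\cos\frac{{\rm dist}(x,x_0)}{2R}\ \ge\ \frac\pi2\,{\rm dist}(x,x_0)^2
\]
satisfies $\Delta q=2\pi$. Apply the maximum principle to $v-q$ on $\{v>0\}\cap B(x_0,r)$. It yields a point at distance $r$ from $x_0$ where $v\ge v(x_0)+\pi r^2/2$. For large $r_1$ this contradicts \eqref{eq:osc}.

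Thus $v=0$ on $B_r$, and so $\nabla G\alpha=\nabla u$ there. By \eqref{eq:vi},
\begin{equation}\label{eq:gain}
\F(\tau_0)\ge\F(\tau_*)+\frac{r^3}{2\pi}.
\end{equation}

\medskip\noindent\emph{Step 4: comparison of weights.}
Fix $I$ and the positions outside $I$, and suppose they are compatible with $A$. The remaining weight is $|F|_*^2e^{-mW}$, where
\[
W=\sum_{i,i'\in I,\ i\ne i'}G(x_i,x_{i'})+2\sum_{i\in I}Y(x_i).
\]
On $A$, equations \eqref{eq:newton} and \eqref{eq:gain} give
\[
W\ge\F(\tau_*)+\frac{r^3}{2\pi}-n_I\log R-Cn_I .
\]
For comparison, draw the particles of $I$ independently from $\vartheta=T\tau_*/n_I$. This density is bounded by $C$ and supported in $B_{5r}$, where $G\ge\log(R/5r)$. By \eqref{eq:newton},
\[
\int W\,\vartheta^{\otimes I}\le\F(\tau_*)-n_I\log\frac R{5r}+Cn_I .
\]
Jensen's inequality, \eqref{eq:mahler} and $n_I\le Cr^2$ now yield
\[
\int_{B_{4r}^I}1_A\,|F|_*^2e^{-mW}\le e^{-mr^3/2\pi+Cmr^2\log r}\int_{B_{5r}^I}|F|_*^2e^{-mW}.
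\]

Restore the remaining factors of the weight, integrate over the compatible outside positions, and sum over $I$. Every configuration on the right has at most $Cr^2$ particles in $B_{5r}$, and $I$ is a subset of these. So it is counted at most $2^{Cr^2}$ times. Hence $\mathbb P(A)\le e^{-r^3/10}$ for large $r_1$.

Adding these bounds over $r=r_0,8r_0,\dots,R/8$, together with \eqref{eq:top}, proves the proposition.
\end{proof}

\subsection{Occupation of the lowest available orbital}

Fix $r_1$ large, and take $n$ larger than an absolute constant.

\begin{lemma}\label{le:good}
There is a set $\G$ of configurations that has probability at least $1/2$ in every state $\Phi_p$. On $\G$ the following hold.
\begin{enumerate}
\item[(a)] Some particle lies in $B=B_{r_0/4}$.
\item[(b)] $|X|\le C\sqrt n$.
\item[(c)] If $x_i\in B$, then $\prod_{j\ne i}\chi(x_i,x_j)\le C\prod_{j\ne i}\chi(o,x_j)$.
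\end{enumerate}
\end{lemma}

\begin{proof}
Let $\G$ be the event that $\E(r_0)\le r_0^3$ and that $B_\varepsilon$ is empty, for a small absolute constant $\varepsilon$.

The state $\Phi_p$ has definite weight, so its one-body density matrix is diagonal in the orbitals $z^j$. Only $j\ge a$ occur. If $s$ variables have exponent $j$ in one monomial, the factor $J_n^m$ forces $sj\ge ms(s-1)/2$. Hence orbital $j$ holds at most $j+1$ particles. The flux is at most $bn$, and $j+1\ge b$, so the normalized orbital has mass at most
\[
\frac{(2bn\,\sigma(B_\varepsilon))^{j+1}}{(j+1)!}\le(2e\pi\varepsilon^2)^{j+1}
\]
in $B_\varepsilon$. Summing over $j$ shows that $B_\varepsilon$ is occupied with probability at most $1/4$ when $\varepsilon$ is small. Together with Proposition \ref{pr:local}, this gives $\mathbb P(\G)\ge1/2$.

Statement (a) follows from \eqref{eq:hole}. By \eqref{eq:count}, the cap $B_{r_0/2}$ contains at most $C$ particles. Then \eqref{eq:grad} gives $|\nabla u|\le C$ on $B$.

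Up to a constant, $\sum_jG(\cdot,x_j)=u+\sum_jg(\cdot,x_j)$. At $o$, at most $C$ of the $g$ terms are non-zero. They and their gradients are bounded, because $B_\varepsilon$ is empty. The gradient of the left side at $o$ has modulus $|X|/2R$, which proves (b).

Finally, since $g\ge0$,
\[
\sum_{j\ne i}\big[G(o,x_j)-G(x_i,x_j)\big]\le u(o)-u(x_i)+TG(x_i,x_i)-TG(o,x_i)+\sum_{j\ne i}g(o,x_j)\le C .
\]
This is (c).
\end{proof}

\begin{proposition}\label{pr:occ}
If $n$ exceeds an absolute constant, then $\theta_p\ge e^{-Cm}$ for $1\le p\le n$.
\end{proposition}

\begin{proof}
Restrict the identity \eqref{eq:lower} to $\G$. By Lemma \ref{le:sym} and Lemma \ref{le:good}(b),
\[
(p+1)\sqrt{\zeta_{p+1}/2}\le\big(\sqrt{bn(p+1)}+Ca\sqrt n\big)\sqrt{\zeta_p}.
\]
Applied with $a=2m-1$ and $n-1$ particles, this gives
\begin{equation}\label{eq:ratio}
Z'_p\le Cm^2n\,Z'_{p-1}\qquad(1\le p\le n).
\end{equation}

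Now take $a=m-1$. By (a) and permutation symmetry,
\[
Z_p\le2n\int_{\G\cap\{x_1\in B\}}|\Phi_p|_*^2\,d\sigma^{\otimes n}.
\]
Here $\sigma(B)\le C/n$ and $\chi(o,x_1)^2\le C/n$. With $z'=(z_2,\dots,z_n)$ we have
\[
e_{n-p}(z)=e_{n-p}(z')+z_1e_{n-p-1}(z').
\]
By (c), we may replace $\prod_{j\ge2}\chi(x_1,x_j)^{2m}$ with $\prod_{j\ge2}\chi(o,x_j)^{2m}$ at the cost of a factor $C^{2m}$. The integral over $z'$ is then bounded by the primed norms, and \eqref{eq:ratio} gives
\[
Z_p\le C^mn^{-(m-1)}\Big(Z'_{p-1}+\frac1nZ'_p\Big)\le C^mn^{-(m-1)}Z'_{p-1}.
\]
Insert this in \eqref{eq:theta}, and use $\binom Q{m-1}\le(2en)^{m-1}$ and $Q+1\le2mn$.
\end{proof}

\section{Neutral collective spin-flip excitation}

\subsection{The whole band}

Put $\xi=\lambda/n=my$. Since $n!/(n-p)!\ge(n/e)^p$, Lemma \ref{le:sym} gives
\begin{equation}\label{eq:terms}
\frac{t_{L,1}Z_1}{Z_0}=y,\qquad
\frac{t_{L,p}Z_p}{Z_0}\le\Big(\frac{e^3\xi}p\Big)^p .
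\end{equation}

\begin{theorem}\label{th:band}
There are absolute constants $C$ and $N_0$ such that, for all $m\ge2$, all $N\ge N_0$ and all $1\le L\le N-1$,
\[
e^{-Cm}\,\frac y{1+y}\ \le\ \omega_L\ \le\ 2^m\min\{1,Cmy\},\qquad y=\frac{L(L+1)}{m(N-1)} .
\]
\end{theorem}

\begin{proof}
Let $S=\sum_{p\ge1}t_{L,p}Z_p/Z_0$. By Lemma \ref{le:formula}, Proposition \ref{pr:occ} and $\theta_p\le1$,
\[
e^{-Cm}\frac S{1+S}\le\omega_L\le2^m\frac S{1+S}.
\]
By \eqref{eq:terms}, $S\ge y$ always, and $S\le C\xi$ when $\xi\le1$.
\end{proof}

For $N<N_0$ the same bounds hold with constants depending on $m$, since $\theta_p>0$ for $p\ge1$.

The argument also bounds the energy of the spin-reversed quasi-particle. At flux $Q=mn-1$, the space $\K$ is the single multiplet $P(w)^{m-1}J_n^mf(w)$ with $\deg f\le n-1$. As in Lemma \ref{le:formula}, its energy is $\kappa$ times the occupation of $z^{m-1}$ in $(z_1\cdots z_n)^{m-1}J_n^m$. The proofs of Lemma \ref{le:good} and Proposition \ref{pr:occ} apply with $e_{n-p}$ replaced by $1$, and \eqref{eq:ratio} is not needed. So this energy lies in $[e^{-Cm},2^m]$ for all $N\ge N_0$.

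\subsection{Long wavelengths}

\begin{theorem}\label{th:small}
Let $N\ge3$ and $\rho=\kappa\theta_1(1-1/Q)$. If $1\le L$ and $L(L+1)\le N-1$, then
\begin{equation}\label{eq:small}
\omega_L=\rho\,(1-e^{-y})\big(1+O(m^2y^2)\big),
\end{equation}
with an absolute constant in the error term. For $N\ge N_0$ we have $e^{-Cm}\le\rho\le2^m$. Moreover, $\omega_{L+1}>\omega_L$ whenever $(L+1)(L+2)\le c(N-1)$.
\end{theorem}

\begin{proof}
By \eqref{eq:theta}, $Z_p\theta_p$ is proportional to $Z'_{p-1}$. So \eqref{eq:formula} can be written as
\begin{equation}\label{eq:quot}
\omega_L=\kappa\theta_1\,y\,\frac{\mathcal N}{1+S},\qquad
\mathcal N=\sum_{p\ge0}\frac{t_{L,p+1}Z'_p}{t_{L,1}Z'_0}.
\end{equation}
Let $y_1=2/Q$, so that $y_1\le y$ and $1/n\le\xi\le1$. Lemma \ref{le:sym} gives $Z'_1/Z'_0=(n-1)/2m$. The $p=1$ term of $\mathcal N$ is therefore
\[
\frac{\lambda-2}{2m(n-1)}=\frac{y-y_1}2+O(\xi^2).
\]
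As in \eqref{eq:terms}, the term of order $p$ is at most $(2e^3\xi/p)^p$. Hence
\[
\mathcal N=1+\tfrac12(y-y_1)+O(\xi^2),\qquad S=y+O(\xi^2),
\]
and
\[
\omega_L=\kappa\theta_1\,y\,\big(1-\tfrac12y-\tfrac12y_1+O(\xi^2)\big).
\]
This is \eqref{eq:small}. The bounds on $\rho$ follow from Proposition \ref{pr:occ}.

For monotonicity, take $L\ge1$ and let $\lambda$ vary continuously from $L(L+1)$ to $(L+1)(L+2)$. In \eqref{eq:quot}, keep the coefficients $t$ with second index at most $L+1$. This interpolates between $\omega_L$ and $\omega_{L+1}$. Every factor $\lambda-j(j+1)$ that occurs lies in $[0,\lambda]$. So $\mathcal N$ is non-decreasing, and the estimate behind \eqref{eq:terms} gives $dS/d\lambda\le C/n$. Therefore
\[
\frac{d\log\omega}{d\lambda}\ge\frac1\lambda-\frac Cn,
\]
which is positive for $\lambda\le cn$ with $c$ small. The case $L=0$ follows from $\omega_1>0$.
\end{proof}

In terms of the wave vector, \eqref{eq:small} reads
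\begin{equation}
\omega(k)=\frac\rho2\Big(k^2-\frac{k^4}4+O(m^2k^6)\Big).
\end{equation}

\section{Discussions}

\paragraph{Dependence on the range.}
Proposition \ref{pr:limit} accounts for the flattening reported in \cite{IM}. The spin-flip band collapses as $\mu^{1-2m}$, that is, as $\mu^{-3}$, $\mu^{-7}$ and $\mu^{-11}$ at $\nu=1/2$, $1/4$ and $1/6$. Its shape tends to $\omega_L$, and the spin-conserving modes lie higher by a factor of at least order $\mu^2$. Theorem \ref{th:band} shows that the rescaled band stays dispersive as $N\to\infty$. The proof never uses that the Laughlin plasma is a liquid, so it also covers large $m$, where the plasma is expected to crystallize.

\paragraph{The universal quartic term.}
Through order $k^4$, the dispersion has the shape of the $\nu=1$ contact-interaction result $1-e^{-k^2/2}$ \cite{KH}, with the \emph{bare} magnetic length. Inserting the CF magnetic length, which is $\sqrt m$ times larger, would give the coefficient $m/4$ in place of the correct $1/4$.

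\paragraph{The single-mode approximation.}
The choice $f=P'(w)$ in \eqref{eq:K} gives the $L=1$ state $m^{-1}\partial_w(P^mJ_n^m)$. This is also the single-mode spin wave, so that approximation is exact at $L=1$. This one level fixes the stiffness, since \eqref{eq:quot} gives $\rho=(Q-1)(Q+2)\,\omega_1/2Q$.

\paragraph{The band need not be monotone.}
Theorem \ref{th:band} excludes a soft roton, but it allows shallow extrema. Monotonicity over the whole band is in fact false in general. Take $N=4$ and let $m\to\infty$, so that the integrals $Z_p$ and $Z'_p$ concentrate at the maxima of their weights.

For $Z_p$, the points $o,x_1,x_2,x_3$ maximize the product of their six distances. By the arithmetic--geometric mean inequality and $\sum_{\rm pairs}\chi^2\le4$, they form a regular tetrahedron. The $z_i$ are then equally spaced on $|z|^2=2$, and $(Z_0,Z_1,Z_2,Z_3)/Z_0\to(1,0,0,1/8)$.

For $Z'_p$, write $\chi(o,x_i)=\sin\phi_i$. The two points lie on opposite meridians and maximize the log-concave function $\sin^2\phi_1\sin^2\phi_2\sin(\phi_1+\phi_2)$. This gives $z_2=-z_1$ and $|z_1|^2=5$, so $(Z'_0,Z'_1,Z'_2)/Z'_0\to(1,0,1/25)$.

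With $t_{2,1}=2/3$, $t_{3,1}=4/3$ and $t_{3,3}=20$, equation \eqref{eq:formula} yields
\[
\frac{\omega_3}{\omega_2}\longrightarrow\frac{4/3+20/25}{1+20/8}\cdot\frac32=\frac{32}{35}<1 .
\]

\section{Future outlook}

Three questions are left open. First, we take the short-range limit before the thermodynamic limit. The bounds on $\omega_L$ are uniform in $N$, but the error in Proposition \ref{pr:limit} is not shown to be. Second, we treat one reversed spin; with several, rotational symmetry no longer diagonalizes the problem. Third, we give no size-independent lower bound on the spin-conserving mode at $\nu=1/4$ or $1/6$. Proposition \ref{pr:local} allows any polynomial factor of degree up to $2m$ in each variable, and it may be useful for the second question.

\end{document}
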